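\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}
\DeclareMathOperator{\Cav}{Cav}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\err}{err}
\newcommand{\dk}{\Delta(K)}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\eps}{\varepsilon}
\newcommand{\headings}[1]{\vskip .3cm \noindent \textbf{#1} \hskip .2cm}

\begin{document}
\title{Markovian Persuasion with General Outside Information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A sender observes a finite Markov chain and persuades a receiver who also learns from an outside signal. Lehrer and Shaiderman found the uniform value when this signal reveals the state at a constant positive rate and the sender sees it. We determine how far their theorem extends. For every outside signal that the sender sees, the uniform value exists and is a maximum over stationary laws of beliefs. It is affine in the prior for all utilities if and only if the signal forgets the initial state, and the same condition characterizes the existence of one policy that is optimal at all priors. The worst rate of convergence is then exactly $(1-\delta)\log\frac1{1-\delta}$, and the logarithm disappears under a condition on supports. The uniform value, its affine form and the rate $1-\delta$ survive when revelations are hidden from the sender. With a hidden noisy signal, the discounted values may fail to converge.

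\medskip
\noindent\textbf{Keywords:} Markovian persuasion, Uniform value, Outside information, Hidden Markov models, Rate of convergence.

\medskip
\noindent\textbf{JEL Codes:} C61, C73, D82, D83.
\end{abstract}

\section{Introduction}

An agent who discloses information over time is seldom the only source available to his audience. The other sources tend to be noisy, and he may not know what they have said. This paper asks what a patient sender can secure in such an environment.

\textit{Model.} The sender watches a finite Markov chain and commits to a policy for sending messages. At each stage a myopic receiver hears a message, takes an action, and then obtains an \emph{outside signal}, whose law may depend in any way on the current and the next state. The signal is \emph{observed} if the sender sees it too, and \emph{hidden} if he sees at most the receiver's actions.

Lehrer and Shaiderman \cite{LS} treat an observed signal that discloses the state with probability $x>0$ and says nothing otherwise. Their main theorem has three conclusions: the $\delta$-discounted values converge uniformly as $\delta\to1$; the limit is an explicit affine function of the prior; and a single policy attains the limit at every prior.

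\textit{Economic Applicability.} Published statistics on a firm are observed signals, but they are not full revelations. A leak from the firm may be a full revelation, but its probability depends on the state, and the management need not learn that it took place.

\textit{Main Results.} Theorem \ref{T1} establishes the first conclusion, the uniform value and a formula for it, for every chain and every observed signal. Theorem \ref{T2} shows that each of the other two conclusions holds for all utilities exactly when the signal is \emph{forgetful}. This means that the initial state eventually becomes useless for predicting the current one.

Theorem \ref{T3} gives the sharp rates. For forgetful signals the error is $O((1-\delta)\log\frac1{1-\delta})$, and a five-state example attains this order. It is $O(1-\delta)$ under a support condition, which covers the model of \cite{LS} and all irreducible aperiodic chains without outside information.

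Theorem \ref{T4} dispenses with the assumption that the sender sees the revelations, and lets their rates depend on the state. All three conclusions persist, with error $O(1-\delta)$. One would like to drop every hypothesis at once, and obtain a uniform value for all hidden signals. Theorem \ref{T5} shows that this is false.

\textit{Key Heuristics.} In \cite{LS} the play is cut at the revelations. Here there may be none, so we bound the optimal total payoff by a superadditive and a subadditive sequence and control the gap between them.

\textit{Organization of the paper.} Sections \ref{S2} and \ref{S3} contain the model and the results, and Section \ref{S4} outlines the arguments informally. Section \ref{S5} collects tools. The proofs occupy Sections \ref{S6}--\ref{S8}.

\subsection{Related literature}

Dynamic versions of the persuasion problem of Kamenica and Gentzkow \cite{KG} were studied by Ely \cite{Ely} and by Renault, Solan and Vieille \cite{RSV}. Bizzotto, R\"udiger and Vigier \cite{BRV} consider outside information about a fixed state. For irreducible aperiodic chains without outside information, Lehrer and Shaiderman \cite{MP} proved convergence of the values, and Shaiderman \cite{Sh} bounded the error by $O((1-\delta)\log\frac1{1-\delta})$. Theorem \ref{T3} removes the logarithm from that bound, and shows that one transient state can bring it back. The related zero-sum games were solved by Renault \cite{R06} and Neyman \cite{Ney}.

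General existence theorems for the uniform value in dynamic programming are due to Renault \cite{R11}, Renault and Venel \cite{RV}, and Venel and Ziliotto \cite{VZ}. They rely on continuous payoffs, whereas the payoff induced by a receiver with finitely many actions has jumps. Theorem \ref{T1} belongs to this line of work. The use of invariant measures in it comes from \cite{RV}, and the use of the pathwise average and of Birkhoff's theorem from \cite{VZ}. Our main contributions are Theorems \ref{T2}--\ref{T5}.

Forgetfulness is a form of filter stability; see Kaijser \cite{Kai}, Kochman and Reeds \cite{KR}, and Chigansky and van Handel \cite{CvH}. Our support condition is a relative of Kaijser's subrectangularity. Lemma \ref{Lforget} adapts the exterior-product method of Atar and Zeitouni \cite{AZ}, in the submultiplicative form of Benoist et al.\ \cite{BFPP}. Bounding a limit from two sides by conditioning or not on the initial state goes back to Birch \cite{Bir}, and is also the route taken in \cite{Sh}.

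\subsection{Notations}

Let $K=\{1,\dots,k\}$, and let $\dk$ be the simplex over $K$, with vertices $\e_\ell$. We write $|\cdot|$ for the sum of the absolute values of the entries of a vector or matrix. Functions on $\dk$ are extended to $\mathbb R_+^K$ by $f(tq)=tf(q)$, $t\ge0$. A concave $f$ is then superadditive, and it is monotone if $f\ge0$. A bounded concave function on $\dk$ is lower semicontinuous, and continuous on the relative interior of each face \cite[Theorems 10.1, 10.2]{Rock}. The least concave majorant of $f$ is $\Cav f$.

For probability measures on $\dk$, $\nu\succeq\mu$ means that $\int f\,d\nu\le\int f\,d\mu$ for all continuous concave $f$. The letters $C,c$ denote positive constants that may change from line to line. They depend on the game, but not on the prior, the horizon or the discount factor.

\section{The model}\label{S2}

The primitives are the following.
\begin{itemize}
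\item The state set $K$, and a prior $p\in\dk$ for the first state $X_1$.
\item A standard Borel probability space $(R,\lambda)$ of outside signals, and a Borel family $(M_r)_{r\in R}$ of nonnegative $k\times k$ matrices such that $M=\int M_r\,\lambda(dr)$ is stochastic.
\item A finite action set $B$, and utilities $U_1,U_2:K\times B\to\mathbb R$ for the sender and the receiver.
\item A message set $S$, and a Borel feedback map $\zeta$ from $R\times B$ to a standard Borel space.
\end{itemize}
Stage $n$ runs as follows.
\begin{itemize}
\item The sender learns $X_n$ and sends $s_n\in S$. The receiver then picks $b_n\in B$.
\item Given the past and $X_n=i$, the pair $(X_{n+1},R_n)$ has law $M_r(i,j)\lambda(dr)$.
\item The receiver learns $R_n$, and the sender learns $\zeta(R_n,b_n)$.
\end{itemize}
The signal is \emph{observed} if $\zeta(r,b)=r$. In that case $S$ may be $[0,1]$ or any finite set with at least $k$ elements. For any other feedback we take $S=[0,1]$. The signal is \emph{hidden} if $\zeta(r,b)=b$ or $\zeta$ is constant. It is a \emph{state signal} if $M_r(i,j)=f_i(r)M(i,j)$ for some probability densities $f_i$.

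For a \emph{word} $w=(r_1,\dots,r_n)$ put $M_w=M_{r_1}\cdots M_{r_n}$. A \emph{positive set of words} is a subset of some $R^n$ with positive $\lambda^n$-measure. The rows of $M$ are $\m_\ell$. Its recurrent classes are $K_1,\dots,K_I$, with stationary distributions $\pi_1,\dots,\pi_I$, and $K_0$ is the set of transient states. We write $p[K_i]$ for the probability of absorption in $K_i$ from $p$.

\subsection{Signaling policies and beliefs}

A policy $\sigma$ is a sequence of Borel kernels that draw $s_n$ given the states, messages and feedback known to the sender. The receiver knows $\sigma$ and $p$. Her beliefs about $X_n$ just before and just after $s_n$ are $q_n$ and $p_n$.

She plays $b_n=\theta(p_n)$, where the Borel map $\theta$ maximizes her expected utility and, as in \cite{LS}, resolves ties in the sender's favor. The sender's expected stage payoff at the posterior $q$ is $u(q)=\sum_\ell q^\ell U_1(\ell,\theta(q))$, an upper semicontinuous function. Except in examples, we normalize $0\le U_1\le1$.

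\subsection{The sender's optimization problem}

Define
\[
\Gamma_N(p,\sigma)=\E\sum_{n=1}^Nu(p_n),\qquad
\gamma_\delta(p,\sigma)=(1-\delta)\,\E\sum_{n\ge1}\delta^{n-1}u(p_n),
\]
and let $a_N(p)$ and $v_\delta(p)$ be their suprema over $\sigma$. Summation by parts gives
\begin{equation}\label{abel}
\gamma_\delta(p,\sigma)=(1-\delta)^2\sum_{N\ge1}\delta^{N-1}\Gamma_N(p,\sigma).
\end{equation}
Thus a bound on $\Gamma_N-NV$ by $o(N)$, by $C\log(N+1)$ or by $C$ yields a bound on $\gamma_\delta-V$ by $o(1)$, by $C(1-\delta)\log\frac2{1-\delta}$ or by $C(1-\delta)$, respectively. The second case uses Jensen's inequality.

\begin{defn}
The game has a \emph{uniform value} $V$ if, for every $p$, $v_\delta(p)\to V(p)$ as $\delta\to1$, and for each $\eps>0$ some $\sigma$ satisfies $\liminf_{\delta\to1}\gamma_\delta(p,\sigma)\ge V(p)-\eps$. A policy $\sigma$ is \emph{universal} if $\gamma_\delta(p,\sigma)\to V(p)$ for every $p$.
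\end{defn}

\subsection{Relation to the model with stochastic revelations}

The game of \cite{LS} has an observed state signal, equal to $X_n$ with probability $x$ and to $\emptyset$ otherwise. Theorem 1 of \cite{LS} states that for $x>0$ there is a universal policy, and that $v_\delta$ converges uniformly to
\begin{equation}\label{affine}
g(p)=\sum_{i=1}^I p[K_i]\,g_i .
\end{equation}
There $g_i=\sum_\ell\pi_i^\ell v^0_{1-x}(\m_\ell)$, where $v^0$ is the discounted value without outside information.

\section{The main results}\label{S3}

\subsection{The uniform value for observed signals}

Set
\[
Tf(q)=\int f(qM_r)\,\lambda(dr).
\]
This is the Markov kernel on $\dk$ that leads from $p_n$ to $q_{n+1}$. The measures $\frac1N\sum_{t<N}T^t(p,\cdot)$ converge weakly to a limit $\mu_p$ (Lemma \ref{Lmean}), which is the long-run law of the beliefs when the sender is silent.

\begin{theorem}\label{T1}
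Every game with an observed signal has a uniform value $V$. Both $v_\delta$ and $a_N/N$ converge to $V$ uniformly on $\dk$, and
\[
V(p)=\inf_{N\ge1}\frac1N\int a_N\,d\mu_p
=\max\Big\{\int u\,d\nu\ :\ \nu\succeq\mu_p,\ \ \nu\succeq\nu T\Big\}.
\]
\end{theorem}

\subsection{Affine values and universal policies}

Let $X_1$ be uniformly distributed. Let $\rho_n$ be the conditional law of $X_{n+1}$ given $R_1,\dots,R_n$, and $\hat\rho_n$ its conditional law given $X_1$ as well.

\begin{defn}
The signal is \emph{forgetful} if $\E|\hat\rho_n-\rho_n|\to0$.
\end{defn}

This is not a property of $M$ alone. If the states are independent fair bits, the empty signal is forgetful, while $R_n=X_n+X_{n+1}\bmod2$ is not.

\begin{theorem}\label{T2}
For an observed signal the following are equivalent.
\begin{itemize}
\item[\emph{(a)}] The signal is forgetful.
\item[\emph{(b)}] For all finite action sets and all utilities, $V$ is affine.
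\item[\emph{(c)}] For all finite action sets and all utilities, there is a universal policy.
\end{itemize}
When they hold, $V$ is given by \eqref{affine} with
\[
g_i=\max\Big\{\int u\,d\nu\ :\ \nu(\Delta(K_i))=1,\ \ \nu\succeq\nu T\Big\}.
\]
\end{theorem}

\subsection{The rate of convergence}

\begin{defn}
The \emph{support condition} holds if each recurrent class contains a state $\ell$ with the following property. For all $w$ in some positive set of words, the row $\e_\ell M_w$ is nonzero, and its support contains the support of every row of $M_w$.
\end{defn}

The condition holds in the model of \cite{LS} for every $M$, because the matrix of a revelation of $\ell$ has just one nonzero row. It also holds if $M$ is irreducible and aperiodic and the signal is a state signal with positive densities, because then all long products $M_w$ are positive. The latter case includes the empty signal.

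\begin{theorem}\label{T3}
Let the signal be observed.
\begin{itemize}
\item[\emph{(i)}] If it is forgetful, there is a policy $\sigma^*$ such that, for all $p$ and $\delta$,
\[
V(p)-C(1-\delta)\le\gamma_\delta(p,\sigma^*)\le v_\delta(p)\le V(p)+C(1-\delta)\log\tfrac2{1-\delta}.
\]
\item[\emph{(ii)}] Under the support condition the signal is forgetful, and \emph{(i)} holds without the logarithm.
\item[\emph{(iii)}] There is a game with five states and an empty, forgetful signal in which, for some $p$ and all $\delta\ge\frac12$,
\[
v_\delta(p)\ge V(p)+\tfrac14(1-\delta)\big\lfloor\log_2\tfrac1{1-\delta}\big\rfloor .
\]
\end{itemize}
\end{theorem}

The order in (ii) is also optimal. With i.i.d.\ states, no signal and affine $u$, we have $v_\delta(p)-V(p)=(1-\delta)(u(p)-u(\pi_1))$.

\subsection{Signals that the sender does not see}

For a state signal, call $\ell$ \emph{revealable} if some set of signals has positive probability in state $\ell$ and probability zero in all other states. Nothing is assumed about the remaining signals.

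\begin{theorem}\label{T4}
Consider a state signal with arbitrary feedback. Assume that either
\begin{itemize}
\item[\emph{(R)}] every recurrent class contains a revealable state, or
\item[\emph{(P)}] $M$ is irreducible and has a strictly positive row.
\end{itemize}
Then the game has a uniform value $g$ of the form \eqref{affine}, and
\[
|a_N(p)-Ng(p)|\le C,\qquad |v_\delta(p)-g(p)|\le C(1-\delta)
\]
for all $p,N,\delta$. For each nondecreasing unbounded $\psi\ge1$ there is a policy $\sigma$ with $\Gamma_N(p,\sigma)\ge Ng(p)-C\psi(N)$ for all $p$ and $N$. In particular, a universal policy exists.
\end{theorem}

Here $g_i=\lim a_N(\pi_i)/N$. These constants can differ from those of the observed game.

\begin{example}
At odd stages the state is a fresh fair bit $Y$. At even stages it is $(Y,Y')$, where $Y'$ is another fresh fair bit. The state is revealed with probability $\frac12$ after each stage. The sender earns $2$ at an even stage if the receiver knows $Y'$ and is uniform on $Y$. He earns $1$ if she knows $Y$ and is uniform on $Y'$. In all other cases he earns $0$. Lemma \ref{Lstep} provides utilities with this $u$.

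If revelations are observed, he can be silent at odd stages and earn $1$ or $2$ with equal probabilities at even ones. Hence $g_1\ge\frac34$.

If they are hidden, the last revelation before an even stage occurs independently of the states and of the rest of the receiver's information. If that other information determines $Y'$, the revelation makes the payoff $0$. If it does not, the payoff is at most $1$ in any case. Either way the expected payoff is at most $1$, so $g_1\le\frac12$.
\end{example}

Condition (P) cannot be relaxed to irreducibility and aperiodicity.

\begin{theorem}\label{T5}
There is a game with four actions, a matrix $M$ with $M^2>0$, a state signal with positive densities and a prior $p$ such that, when the signal is hidden,
\[
\liminf_{\delta\to1}v_\delta(p)=0\qquad\text{and}\qquad\limsup_{\delta\to1}v_\delta(p)=1 .
\]
\end{theorem}

When the same signal is observed, Theorem \ref{T3}(ii) applies. The failure is therefore caused only by what the sender does not see. The example uses a continuum of signals, and an action that is optimal only in case of a tie. We do not know whether convergence can fail when $R$ is finite or when the utilities are generic.

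\section{The heuristics behind the main results}\label{S4}

\headings{Two opposite sequences.} The sender can always announce the state. Hence the least total payoff over known initial states is superadditive in the horizon, while the greatest total payoff over priors is subadditive. The gap between the two is the worth of keeping the initial state secret. It is bounded on the set $\Q$ of beliefs that he can recreate, with positive probability, from a known recurrent state.

\headings{The logarithm.} Under the support condition the belief enters $\Q$. Under forgetfulness it only approaches $\Q$, at an exponential rate. A deviation of size $e^{-ct}$ can be amplified into one extra unit of payoff in about $t$ stages. So the sender may gain a unit each time the elapsed time doubles.

\headings{Hidden noise.} Suppose that the sender is paid only if the receiver is exactly indifferent. If he does not know her signals, he must keep her indifferent for all their values at once. This can prevent him from saying anything useful. His payoff is then decided by a comparison of two very small components of her belief, and the outcome of this comparison can depend on the time scale.

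\section{An MDP framework for observed signals}\label{S5}

\subsection{The recursive formula}

When the signal is observed, every policy satisfies
\begin{equation}\label{process}
\E[p_n\mid q_1,p_1,\dots,q_n]=q_n,\qquad
\PP(q_{n+1}\in\cdot\mid q_1,p_1,\dots,q_n,p_n)=T(p_n,\cdot).
\end{equation}
Conversely, by the splitting lemma \cite{AM}, $k$ messages can split $q_n$ into any $k$ beliefs with mean $q_n$. By Carath\'eodory's theorem \cite[Corollary 17.1.5]{Rock}, such splittings attain $\Cav f$ for bounded upper semicontinuous $f$. Dynamic programming gives $a_0=0$ and
\begin{equation}\label{rec}
a_{N+1}=\Cav(u+Ta_N),\qquad v_\delta=\Cav\big((1-\delta)u+\delta Tv_\delta\big).
\end{equation}
The operator $T$ preserves concavity. It does not increase Lipschitz constants on $\mathbb R^K_+$, since $\int|(q-q')M_r|\,\lambda(dr)\le|q-q'|$.

\begin{lemma}\label{Lrec}
For some $\kappa>1$, each $a_N$ is $\kappa^N$-Lipschitz on $\mathbb R_+^K$. Moreover,
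\begin{equation}\label{sub}
T^ma_N\le a_{m+N}\le a_m+T^ma_N .
\end{equation}
\end{lemma}

\begin{proof}
Let $P_b$ be the polyhedral cone of vectors at which $b$ is a best reply. Since $Ta_N$ is superadditive, beliefs that induce the same action may be merged. Hence
\[
a_{N+1}(q)=\max\Big\{\sum_b\big[\langle\alpha_b,U_1(\cdot,b)\rangle+Ta_N(\alpha_b)\big]:\ \alpha_b\in P_b,\ \sum_b\alpha_b=q\Big\}.
\]
By Hoffman's bound \cite{Hof}, each family feasible for $q$ lies within $\kappa_0|q-q'|$ of a family feasible for $q'$, where $\kappa_0$ depends only on the cones. So $\mathrm{Lip}(a_{N+1})\le\kappa_0(1+\mathrm{Lip}(a_N))$, which proves the first claim.

Silence for $m$ stages gives the left inequality in \eqref{sub}. The right one follows from \eqref{rec} by induction on $m$, because $T^{m+1}a_N$ is concave.
\end{proof}

A \emph{belief process from $q$} is any process that satisfies \eqref{process} with $q_1=q$. If we mix belief processes from several priors and replace $q_1$ by its mean, we obtain a belief process from that mean.

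\begin{lemma}\label{Lpure}
For every belief process from $q$, some policy with $k$ messages achieves at least the same value of $\E\liminf_N\frac1N\sum_{n\le N}u(p_n)$.
\end{lemma}

\begin{proof}
Fix a belief $q'$, and consider the laws of the posterior obtained by publicly drawing an experiment from the compact set $\Delta(\{1,\dots,k\})^K$. These laws form a compact convex set. The maximum of $\int f$ over this set is $\Cav f(q')$ for each continuous $f$. By separation, the set contains every law with mean $q'$.

The lottery over experiments can be chosen as a Borel function of the law, by measurable selection. Thus the process is generated by $k$ messages and an independent sequence of public lotteries. By Fubini's theorem, some realization of that sequence does at least as well as the average, and it defines a policy.
\end{proof}

\subsection{The beliefs of a receiver who hears no messages}

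\begin{lemma}\label{Lmean}
For continuous $f$, the averages $\frac1N\sum_{t<N}T^tf$ converge uniformly to a function $\Pi f(p)=\int f\,d\mu_p$. We have $T\Pi=\Pi T=\Pi$, and $\Pi$ preserves concavity.
\end{lemma}

\begin{proof}
If $f$ is Lipschitz, then $\{T^tf\}$ is relatively compact in $C(\dk)$. The averages then converge by the mean ergodic theorem \cite[Section 2.1]{Kre}. Density extends this to all $f$. The other claims pass to the limit.
\end{proof}

For a nonnegative matrix $A$ with rows $A_i$, let $\rho=\sum_iA_i/|A|$. Put
\[
\eps_i=A_i-|A_i|\rho,\qquad \err(A)=\sum_i|\eps_i|,
\]
with $\err(0)=0$. Then
\[
\eta_n:=\int_{R^n}\err(M_w)\,d\lambda^n=k\,\E|\hat\rho_n-\rho_n| .
\]

\begin{lemma}\label{Lforget}
If $\liminf\eta_n=0$, then $\eta_n\le Ce^{-cn}$.
\end{lemma}

\begin{proof}
Write $\alpha\wedge\beta$ for the matrix $(\alpha^a\beta^b-\alpha^b\beta^a)_{a,b}$, and let $d(A)=\frac12\max_{i,j}|A_i\wedge A_j|\le|A|^2$. The identity
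\[
(AA')_i\wedge(AA')_j=\sum_{a<b}(A_i\wedge A_j)_{ab}\;A'_a\wedge A'_b
\]
gives $d(AA')\le d(A)d(A')$. So $\varphi_n=\int\sqrt{d(M_w)}\,d\lambda^n$ is submultiplicative.

The row sums of $\sum_jA_i\wedge A_j$ form the vector $|A|\eps_i$. Hence $\err(A)\le2k^2d(A)/|A|\le2k^2\sqrt{d(A)}$, and $\eta_n\le2k^2\varphi_n$.

In the other direction, $A_i\wedge A_j=\eps_i\wedge A_j+|A_i|\,\rho\wedge\eps_j$, so $d(A)\le|A|\err(A)$. Since $\int|M_w|\,d\lambda^n=k$, the Cauchy--Schwarz inequality gives $\varphi_n\le\sqrt{k\eta_n}$. Therefore some $\varphi_n$ is less than $1$, and the lemma follows.
\end{proof}

\subsection{Step payoffs}

\begin{lemma}\label{Lstep}
Let $P_1,\dots,P_n\subseteq\dk$ be polytopes and let $c_1,\dots,c_n\ge0$. Then $u=\max_jc_j1_{P_j}$ arises from some finite action set and utilities.
\end{lemma}

\begin{proof}
Choose linear forms $L_1,\dots,L_m$ such that each $P_j$ is cut out by some of the inequalities $L_s\ge0$. Let $B=\{-1,0,1\}^m$, and give the receiver the expected utility $\sum_sb_sL_s(q)$. At $b$, pay the sender the largest $c_j$ such that $P_j$ contains all beliefs at which $b$ is optimal, or $0$ if there is no such $j$. Then $u\le\max_jc_j1_{P_j}$, and the action $b=(\operatorname{sign}L_s(q))_s$ gives equality at $q$.
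\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S6}

Define $V=\inf_L\Pi a_L/L$.

\subsection{The upper bound}

By \eqref{sub}, the sequence $\Pi a_L$ is subadditive. Hence the continuous concave functions $\Pi a_{2^j}/2^j$ decrease to $V$. So $V$ is concave and upper semicontinuous, and therefore continuous. By Dini's theorem the convergence is uniform.

Cut $N$ stages into a first block of length $o<L$, followed by blocks of length $L$. Apply \eqref{sub} to this partition and average over $o=0,\dots,L-1$. This gives
\[
a_N\le L+\frac1L\sum_{t<N}T^ta_L .
\]
Lemma \ref{Lmean} now yields
\begin{equation}\label{upper}
\limsup_{N\to\infty}\ \sup_p\,\big(a_N(p)/N-V(p)\big)\le0 .
\end{equation}

\subsection{A stationary law}

Draw $q_1$ from $\mu_p$, play optimally for $L$ stages, and let $\nu_n$ be the law of $p_n$. Then $\nu_1\succeq\mu_p$ and $\nu_{n+1}\succeq\nu_nT$. Since $T$ preserves $\succeq$ and $\mu_pT=\mu_p$, we have $\nu_n\succeq\mu_p$ for all $n$.

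The average $\nu^L=\frac1L\sum_{n\le L}\nu_n$ satisfies $\int u\,d\nu^L=\Pi a_L(p)/L\ge V(p)$. For continuous concave $f$ it also satisfies $\int f\,d\nu^L\le\int Tf\,d\nu^L+2\|f\|_\infty/L$. Because $u$ is upper semicontinuous, any weak limit point $\nu$ obeys
\begin{equation}\label{stat}
\nu\succeq\mu_p,\qquad\nu\succeq\nu T,\qquad\int u\,d\nu\ge V(p).
\end{equation}

\subsection{The lower bound}

Let $W(q)$ be the supremum of $\E\liminf_N\frac1N\sum_{n\le N}u(p_n)$ over belief processes from $q$. Mixing shows that $W$ is concave, and hence lower semicontinuous.

We claim that $W\ge TW$. Fix a countable set of beliefs that is dense in every face. To each $q_2$ assign, in a Borel way, a point $q'$ of this set with $q_2\ge(1-\eps)q'$ and $W(q')\ge W(q_2)-\eps$. Be silent at stage $1$. From stage $2$, follow with probability $1-\eps$ an $\eps$-optimal process from $q'$. This secures $(1-\eps)(TW-2\eps)$, and the claim follows.

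Thus $W(p)\ge\frac1N\sum_{t<N}T^tW(p)$ for all $N$. Lower semicontinuity gives $W(p)\ge\int W\,d\mu_p$.

Now let $\nu$ satisfy the first two conditions in \eqref{stat}. By Strassen's theorem \cite{Str}, there are mean-preserving kernels $Q_0$ and $Q$ with $\mu_pQ_0=\nu$ and $\nu TQ=\nu$. Split by $Q_0$ at stage $1$ and by $Q$ at all later stages. If $q_1$ has law $\mu_p$, then $(p_n)$ is stationary with marginal $\nu$. Birkhoff's theorem gives $\int W\,d\mu_p\ge\int u\,d\nu$. Together with Lemma \ref{Lpure}, Fatou's lemma and \eqref{upper}, we get
\[
\int u\,d\nu\le W(p)\le\liminf_N a_N(p)/N\le\limsup_N a_N(p)/N\le V(p).
\]
By \eqref{stat}, equality holds throughout for some $\nu$. This proves the formula. By Lemma \ref{Lpure} and \eqref{abel}, it also proves that $V$ is the uniform value.

Finally, each $p$ has a neighborhood on which $q\ge(1-\eps)p$ and $V(q)\le V(p)+\eps$. There $a_N(q)\ge(1-\eps)a_N(p)$ and $v_\delta(q)\ge(1-\eps)v_\delta(p)$, since these functions are concave and nonnegative. A finite subcover makes the lower bounds uniform. The upper bounds are uniform by \eqref{upper} and \eqref{abel}. \qed

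\section{Proofs of Theorems \ref{T2} and \ref{T3}}\label{S7}

\subsection{The beliefs that the sender can recreate}

Let $\J_i$ be the family of nonempty sets $J$ such that, for some $\ell\in K_i$, we have $J\subseteq\supp(\e_\ell M_w)$ on a positive set of words. The empty word is allowed. Let $\Q_i$ be the set of beliefs whose support belongs to $\J_i$, and let $\Q=\bigcup_i\Q_i$. Each $\Q_i$ is a union of faces of $\Delta(K_i)$ and contains all its vertices.

The set $\Q_i$ is closed under splitting. It is also absorbing for $T$. Indeed, if $J\in\J_i$ and $\supp(1_JM_r)=J'\neq\emptyset$ on a set of signals of positive measure, then appending these signals to the words for $J$ shows that $J'\in\J_i$.

The next result needs no assumption on the observed signal.

\begin{proposition}\label{Pkey}
There are $g_1,\dots,g_I\in[0,1]$ such that $|a_N-Ng_i|\le C$ on $\Q_i$ for all $N$. With $g$ as in \eqref{affine}, there is a policy $\sigma^*$ with $k$ messages such that $\Gamma_N(p,\sigma^*)\ge Ng(p)-C$ for all $p$ and $N$.
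\end{proposition}

\begin{proof}
Fix $i$. Let $\underline a_N=\min_{\ell\in K_i}a_N(\e_\ell)$ and $\overline a_N=\max_{\Q_i}a_N$. By concavity, $f=a_N-\underline a_N|\cdot|$ is nonnegative, and hence monotone, on the cone over $\Delta(K_i)$. Both $\Delta(K_i)$ and $\Q_i$ are closed under splitting and under $T$. It follows that $\underline a_N$ is superadditive and $\overline a_N$ is subadditive.

Let $j$ attain $\underline a_N$, and let $q$ be a belief with support $J\in\J_i$. Since $K_i$ is irreducible, there is a positive set $\mathcal W\subseteq R^n$ on which $\e_jM_w\ge c1_J\ge cq$. Here $n$, $\mathcal W$ and $c$ depend only on $(j,J)$. By \eqref{sub},
\[
\underline a_N+n\ge a_{N+n}(\e_j)\ge T^na_N(\e_j)=\underline a_N+T^nf(\e_j)\ge\underline a_N+c\lambda^n(\mathcal W)f(q).
\]
There are finitely many pairs $(j,J)$, so $\overline a_N-\underline a_N\le C$. By Fekete's lemma, $\underline a_N/N$ and $\overline a_N/N$ have a common limit $g_i$, and $\underline a_N\le Ng_i\le\overline a_N$. This proves the first claim.

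For $q\in\Q_i$, let $h(q)$ be the upper limit of $a_N(q')-Ng_i$ as $N\to\infty$ and $q'\to q$ in $\Q_i$. Then $h$ is upper semicontinuous and $|h|\le C$. Take a sequence $(N,q')$ that attains $h(q)$. Pass to a subsequence along which the optimal splittings of $q'$ in \eqref{rec} converge. Upper semicontinuity and Fatou's lemma give vectors $\alpha_1,\dots,\alpha_k\ge0$ with sum $q$ and
\[
h(q)+g_i\le\sum_{s=1}^k\big[u(\alpha_s)+Th(\alpha_s)\big].
\]
The right side is upper semicontinuous in $(\alpha_s)$, so such a splitting can be chosen as a Borel function of $q$. Using it at every stage and summing the inequalities yields at least $Ng_i-2C$ in $N$ stages, from any belief in $\Q_i$.

Let $\tau$ be the first stage with a recurrent state. The policy $\sigma^*$ announces the state at stages $1,\dots,\tau$. The belief $q_{\tau+1}$ then lies in $\Q$ and is a function of $(X_\tau,R_\tau)$. From there on, $\sigma^*$ uses the splittings above. It does not depend on $p$, and it earns at least $Ng(p)-\E\tau-2C$, where $\E\tau$ is bounded uniformly in $p$.
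\end{proof}

Put $\tilde a_N=a_N-Ng$. Since $Tg=g$, inequality \eqref{sub} gives
\begin{equation}\label{subtilde}
\tilde a_{t+L}\le\tilde a_t+T^t\tilde a_L .
\end{equation}

\subsection{Proof of Theorem \ref{T3}(i)}

By Proposition \ref{Pkey} and \eqref{abel}, it suffices to prove that $\tilde a_N\le C\log(N+1)$. This also shows that $V=g$.

Let $D(q)$ be the distance from $q$ to the cone over $\Q$. The function $D$ is homogeneous and $1$-Lipschitz. By Lemma \ref{Lrec} and Proposition \ref{Pkey}, after enlarging $\kappa$,
\begin{equation}\label{dist}
\tilde a_L\le C+\kappa^LD\quad\text{on }\dk .
\end{equation}

Let $A=M_w$ for a word of length $m$, with $\rho$ and $\eps_j$ as in Section \ref{S5}. For almost every $w$ and every recurrent $j$ we have $D(A_j)=0$, and so $|A_j|D(\rho)\le|\eps_j|$. If $q$ is supported on recurrent states, it follows that
\[
D(qA)\le\sum_jq^j\big(|A_j|D(\rho)+|\eps_j|\big)\le2|q|\err(A).
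\]
For a general $q\in\dk$ this gives $T^mD(q)\le q(K_0)+2\eta_m$. Take $m=\lfloor t/2\rfloor$ and apply $T^{t-m}$. The probability of $K_0$ decays exponentially, and so does $\eta_m$, by Lemma \ref{Lforget}. Hence $T^tD\le Ce^{-ct}$.

Choose $c'>0$ with $\kappa^{c'}\le e^c$. By \eqref{subtilde} and \eqref{dist}, $\tilde a_{t+L}\le\tilde a_t+C$ whenever $L\le c't+1$. Any horizon $N$ is reached from $0$ in $O(\log(N+1))$ such steps. \qed

\subsection{Proof of Theorem \ref{T2}}

Theorem \ref{T3}(i) shows that (a) implies (b) and (c), and that $g_i=V(\pi_i)$. To obtain the formula for $g_i$, apply Theorem \ref{T1} at $\pi_i$. If $\nu\succeq\mu_{\pi_i}$, then $\nu$ has mean $\pi_i$, so it is carried by $\Delta(K_i)$. Conversely, let $\nu\succeq\nu T$ be carried by $\Delta(K_i)$. Its mean is stationary, so it equals $\pi_i$. Then $\nu\succeq\nu T^t\succeq T^t(\pi_i,\cdot)$ for all $t$, and $\nu\succeq\mu_{\pi_i}$.

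Now suppose that (a) fails. We construct one payoff function that violates both (b) and (c).

\headings{An invariant function.} Let $f(q)=-\|q\|_2^2$ on $\dk$, and let $F=\Pi f$. Let $F_0$ be the linear function that agrees with $F$ at the vertices. By concavity $F\ge F_0$, and so $F=\Pi F\ge\Pi F_0$. Therefore $H=F-\Pi F_0$ is continuous, concave and nonnegative, and $TH=H$.

The linear functions $F_0$ and $\Pi F_0$ agree at each $\pi_i$. Hence $\sum_\ell\pi_i^\ell H(\e_\ell)=0$, and $H(\e_\ell)=0$ for every recurrent $\ell$.

Suppose that $H\equiv0$, so that $F$ is affine. With $\bar p$ uniform, we have
\[
T^nf(\bar p)-\frac1k\sum_\ell T^nf(\e_\ell)=\E\|\hat\rho_n-\rho_n\|_2^2 ,
\]
and the averages of the left side tend to $0$. Then $\liminf\eta_n=0$, and Lemma \ref{Lforget} gives (a). Thus $\max H>0$.

The set of maximizers of $H$ is compact, convex and absorbing for $T$. So it is mapped into itself by $q\mapsto qM$, and it contains a stationary distribution $p^*$. Choose a polytope $P$ that contains all the maximizers and has distance $\beta>0$ from $\{H=0\}$. Let $u=1_P$, as Lemma \ref{Lstep} permits.

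\headings{Failure of (b).} Silence gives $V(p^*)=1$. Every $\ell\in\supp p^*$ is recurrent. From $\e_\ell$, under any policy, $H(p_n)$ is a nonnegative supermartingale that starts at $0$, so it stays at $0$. Hence $V(\e_\ell)=0$ for all these $\ell$, and $V$ is not affine.

\headings{Failure of (c).} Fix a policy $\sigma$ and $\ell\in\supp p^*$. For $t>0$ put $p^{(t)}=(p^*+t\e_\ell)/(1+t)$. By concavity, $(1+t)V(p^{(t)})\ge1$.

Let $\PP^*$ be the law of the play from $p^*$. Let $Y_n$ be the conditional $\PP^*$-probability of $\{X_1=\ell\}$ given the receiver's information at stage $n$, divided by $p^{*\ell}$. This is a bounded martingale with mean $1$; call its limit $Y$.

Under the prior $p^{(t)}$, the receiver's information has density $(1+tY_n)/(1+t)$ with respect to $\PP^*$. Her posterior is $(p_n^*+tY_n\hat p_n)/(1+tY_n)$, where $p_n^*$ and $\hat p_n$ are the posteriors for the priors $p^*$ and $\e_\ell$. If $Y_n>0$, then $H(\hat p_n)=0$ almost surely, and her posterior is within $2/(1+tY_n)$ of $\hat p_n$. So it can lie in $P$ only if $1+tY_n\le2/\beta$. By Fatou's lemma,
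\[
(1+t)\limsup_{\delta\to1}\gamma_\delta(p^{(t)},\sigma)\le\E^*\big[(1+tY)\,1\{1+tY\le2/\beta\}\big].
\]
As $t\to\infty$, the right side tends to $\PP^*(Y=0)<1$. Thus $\sigma$ is not optimal at $p^{(t)}$ for large $t$. \qed

\subsection{Proof of Theorem \ref{T3}(ii)}

From any state, with positive probability, the chain reaches one of the states $\ell$ in the support condition and then produces a word $w$ from the corresponding positive set. After that, the support of the belief is contained in $\supp(\e_\ell M_w)$. So the belief lies in $\Q$ almost surely.

Since $\Q$ is absorbing, there are $L$ and $c$ with $T^L(q,\Q)\ge c$ for all $q$. By \eqref{subtilde} and Proposition \ref{Pkey},
\[
\sup\tilde a_{N+L}\le L+cC+(1-c)\max(C,\sup\tilde a_N).
\]
Hence $\tilde a_N$ is bounded above. With Proposition \ref{Pkey} and \eqref{abel}, this gives the rate and shows that $V=g$ for all utilities. By Theorem \ref{T2}, the signal is forgetful. \qed

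\subsection{Proof of Theorem \ref{T3}(iii)}

Let $K=\{*\}\cup\{0,1\}^2$, with no outside signal. From $(y,y')$ the chain moves to $(y',y'')$, where $y''$ is a fresh fair bit. From $*$ it stays put with probability $\frac12$, and otherwise moves to a uniform point of $\{0,1\}^2$. The rows of $M^n$ have a common limit, so the empty signal is forgetful.

For $q\in\dk$ put
\[
\omega^-(q)=\min_y\,q(\{y\}\times\{0,1\}),\qquad\omega(q)=\min_y\,q(\{0,1\}\times\{y\}).
\]
Set $u(q)=2$ if $\omega(q)=0$ and the two masses in the definition of $\omega^-(q)$ are equal. Otherwise set $u(q)=1$ if $\omega(q)\le2\omega^-(q)$, and $u(q)=0$ if not. Lemma \ref{Lstep} applies to this function.

On $\Delta(\{0,1\}^2)$, the function $h=1\{\omega^->0\}$ is concave, and $h(qM)=1\{\omega(q)>0\}$. Checking the cases $\omega(q)>0$ and $\omega(q)=0$ gives $u(q)+h(qM)\le1+h(q)$. By \eqref{rec}, $a_N\le N+h$ on this face. Full disclosure earns at least $1$ per stage. So $V\equiv1$, by Theorem \ref{T2}.

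Start from $p=\e_*$. In state $*$, send a fair bit. In any other state, report the second coordinate, flipped with probability $\epsilon_n\le\frac12$. The messages are then fair bits, independent of each other and of the time at which the chain leaves $*$. For $n\ge2$,
\[
\omega(p_n)=(1-2^{1-n})\epsilon_n,\qquad\omega^-(p_n)=(1-2^{2-n})\epsilon_{n-1}+2^{-n}.
\]
In particular, $\omega^-(p_n)\ge\max\{(1-2^{1-n})\epsilon_{n-1},\,2^{-n}\}$. So $u(p_n)\ge1$ if $\epsilon_n\le\max\{2\epsilon_{n-1},2^{1-n}\}$. Moreover, $u(p_n)=2$ if $\epsilon_{n-1}=\frac12$ and $\epsilon_n=0$, and also $u(p_1)=2$.

For each $t=2^j-1$ with $j\ge1$, take $\epsilon_t=0$, and take $\epsilon_n=2^{n-1-2t}$ for $t<n\le2t$. Every stage then pays at least $1$, and the stages $2^j-1$ pay $2$. Hence
\[
v_\delta(p)\ge1+(1-\delta)\sum_{j\ge1}\delta^{2^j-2}.
\]
For $\delta\ge\frac12$, each term with $2^j\le1/(1-\delta)$ is at least $\frac14$. \qed

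\section{Proofs of Theorems \ref{T4} and \ref{T5}}\label{S8}

\subsection{Proof of Theorem \ref{T4}}

The sender can no longer compute the receiver's belief, so \eqref{rec} is not available. We use three facts instead.

\begin{itemize}
\item[(H1)] \emph{The function $a_N$ is concave.} The sender can split the prior, and attach the outcome to his first message.

\item[(H2)] \emph{Given the receiver's history at the end of stage $n$, the expected total payoff of the next $N$ stages is at most $a_N(q_{n+1})$.} Fix that history. It determines all past messages, actions and feedback. In a new game with prior $q_{n+1}$, let the sender privately draw a path $(X_1,\dots,X_n)$ from its conditional law given the fixed history and the first state of the new game. Let him then continue the original policy. By Kuhn's theorem this is equivalent to a policy. It reproduces the conditional law of the continuation, and hence the posteriors.

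\item[(H3)] \emph{At stage $n+1$ the sender can restart the game.} Announcing $X_{n+1}=\ell$ restarts it from $\e_\ell$. Announcing $X_n=\ell$ restarts it from $\m_\ell$, because a state signal says nothing about $X_{n+1}$ once $X_n$ is known. In both cases he ignores the past from then on.
\end{itemize}

Put $\underline a^i_N=\min_{\ell\in K_i}a_N(\e_\ell)$ and $\overline a^i_N=\sup_{\Delta(K_i)}a_N$. By (H3), the first sequence is superadditive. By (H2), the second is subadditive.

From any state of $K_i$, the sender can wait for a given $\ell\in K_i$ and then restart from $\m_\ell$. This costs at most the expected waiting time, so
\begin{equation}\label{wait}
a_N(\m_\ell)\le\underline a_N^i+C\qquad(\ell\in K_i).
\end{equation}

We claim that
\begin{equation}\label{hid}
a_N(p)\le\sum_ip[K_i]\,\underline a^i_N+C .
\end{equation}
Under (R), let $\tau$ be the first stage whose outside signal reveals a recurrent state. It is a stopping time for the receiver, $\E\tau$ is bounded uniformly in $p$, and $q_{\tau+1}=\m_{X_\tau}$. By (H2), $a_N(p)\le\E\tau+\E\,a_N(\m_{X_\tau})$. Now \eqref{wait} gives \eqref{hid}.

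Under (P), there are $\ell$ and $c\in(0,1)$ with $\m_\ell\ge cp$ for all $p$. By (H1), $a_N(\m_\ell)\ge c\,a_N(p)+(1-c)\underline a^1_N$. Again \eqref{wait} gives \eqref{hid}.

In particular, $\overline a^i_N-\underline a^i_N\le C$. By Fekete's lemma, both sequences are within $C$ of $Ng_i$ for some $g_i$. Then \eqref{hid} gives $a_N\le Ng+C$, and \eqref{abel} gives $v_\delta\le g+C(1-\delta)$.

For the lower bounds, take $\ell\in K_i$ and a policy whose $L$-stage total from $\e_\ell$ is within $1$ of $a_L(\e_\ell)$. By (H2), its total in the first $n\le L$ stages is at least
\[
a_L(\e_\ell)-1-\overline a^i_{L-n}\ge ng_i-C .
\]
Let $\sigma$ wait for a recurrent state and then play in blocks of lengths $L_1,L_2,\dots$. At the start of each block it announces the state and follows such a policy. It does not depend on $p$, and
\[
\Gamma_N(p,\sigma)\ge Ng(p)-C\min\{j:L_1+\dots+L_j\ge N\}.
\]
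Letting $L_1\to\infty$ gives $a_N\ge Ng-C$ and, by \eqref{abel}, $v_\delta\ge g-C(1-\delta)$. Choosing the lengths so that $\psi(L_1+\dots+L_j)\ge j+1$ gives the bound $Ng(p)-C\psi(N)$. With $\psi(N)=\sqrt N$, the policy is universal. \qed

\subsection{Proof of Theorem \ref{T5}}

\headings{The game.} Write $z=(y_0,y_1,y_2)\in\{-1,1\}^3$. For $r=(\alpha,\beta_1^+,\beta_1^-,\beta_2^+,\beta_2^-)$ define
\[
P_r(z,z')=\frac{1+\alpha y_0y_0'}2\prod_{i=1}^2\frac{1+\beta_i^{y_0}y_iy_i'}2 ,
\]
where the superscript $y_0$ stands for its sign. For $r\in R=(0,1)^5$ this is a positive stochastic matrix.

Let $n_j=2^{j^2+j}$, $d_0=0$ and $d_j=jn_j(d_{j-1}+1)$. The law $\lambda$ is generated as follows. Draw $J\ge1$ with $\PP(J=j)=c2^{-j^2}$, where $c$ normalizes the sum. Set $(D_1,D_2)=(d_J,0)$ if $J$ is odd, and $(D_1,D_2)=(0,d_J)$ if $J$ is even. Then draw independently $\alpha$ uniformly from $(0,1)$ and each $\beta_i^\pm$ uniformly from $(e^{-D_i-1},e^{-D_i})$. Note that $\lambda$ is absolutely continuous.

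Let $R_1,R_2,\dots$ be i.i.d.\ with law $\lambda$, and write $J(t),D_i(t),\alpha(t),\beta_i^\pm(t)$ for the variables behind $R_t$. Let $Z_1=(\pm1,1,1)$ with equal probabilities, and draw $Z_{n+1}$ from $P_{R_n}(Z_n,\cdot)$. The state is $X_n=(Z_n,Z_{n+1})$, and $p$ is the law of $X_1$.

With $\bar P=\int P_r\,\lambda(dr)>0$, the process $(X_n)$ is a Markov chain whose matrix satisfies $M^2>0$. The signal $R_n$ is a state signal with the positive density $P_r(z,z')/\bar P(z,z')$.

The receiver has four actions. In terms of the coordinates of $Z_n$, her utilities from them are $0$, $y_0$, $-y_0$ and $y_2-y_1$. The sender earns $1$ from the first action and $0$ from the others. If $\bar y_i$ denotes the posterior mean of the coordinate $y_i$ of $Z_n$, then
\[
u(p_n)=1\{\bar y_0=0,\ \bar y_1\ge\bar y_2\}.
\]
Put $\Sigma_n=\sum_{t<n}(D_2(t)-D_1(t))=\sum_{t<n}(-1)^{J(t)}d_{J(t)}$.

\begin{lemma}\label{Lrigid}
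Under silence, $u(p_n)=1$ on $\{\Sigma_n\ge n\}$. Under every policy, even one that uses the past actions, $u(p_n)=0$ almost surely on $\{\Sigma_n\le-n\}$.
\end{lemma}

\begin{proof}
Fix $n$ and a policy. Write $s=(s_1,\dots,s_n)$, $w=(R_1,\dots,R_{n-1})$ and $\mathbf z=(Z_1,\dots,Z_n)$. The past actions form a Borel function $\mathbf b(s,w)$ with values in the finite set $B^{n-1}$.

Feed the policy a fixed action sequence $\mathbf b$ and a fixed path $(\mathbf z,Z_{n+1})$, and average over $Z_{n+1}\sim\bar P(Z_n,\cdot)$. This defines a law of $s$ for each pair $(\mathbf b,\mathbf z)$. These finitely many laws have densities $\xi_{\mathbf b,s}(\mathbf z)$ with respect to their sum. The joint density of $(\mathbf z,s,w)$ is then
\begin{equation}\label{density}
\tfrac12\,\xi_{\mathbf b(s,w),s}(\mathbf z)\prod_{t<n}P_{R_t}(Z_t,Z_{t+1}),
\end{equation}
on paths with $Z_1=(\pm1,1,1)$.

For fixed $(\mathbf b,s)$, the expression
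\[
\Phi_{\mathbf b,s}(w)=\sum_{\mathbf z}y_0(n)\,\xi_{\mathbf b,s}(\mathbf z)\prod_{t<n}P_{R_t}(Z_t,Z_{t+1})
\]
is a polynomial in the coordinates of $w$. Either it vanishes identically, or its zero set is $\lambda^{n-1}$-null. By Fubini's theorem, almost surely on $\{\bar y_0=0\}$, the polynomial that corresponds to the realized $(\mathbf b,s)$ vanishes identically.

Take any two paths $\mathbf z,\mathbf z'$ that start at $(1,1,1)$ and $(-1,1,1)$ and have opposite $y_0$-coordinates at all times. Evaluate the polynomial at the point with coordinates in $\{-1,1\}$ given by
\[
\alpha(t)=y_0(t)y_0(t+1),\qquad
\beta_i^{y_0(t)}(t)=y_i(t)y_i(t+1),\qquad
\beta_i^{-y_0(t)}(t)=y'_i(t)y'_i(t+1).
\]
At this point all transitions are deterministic, and only $\mathbf z$ and $\mathbf z'$ contribute. Hence $\xi_{\mathbf b,s}(\mathbf z)=\xi_{\mathbf b,s}(\mathbf z')$. The $(y_1,y_2)$-coordinates of the two paths were chosen independently of each other. Therefore $\xi_{\mathbf b,s}$ depends only on the path of $y_0$.

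By \eqref{density}, for $i=1,2$ the mean $\bar y_i$ is then a weighted average, over paths of $y_0$, of $\prod_{t<n}\beta_i^{y_0(t)}(t)$. Consequently
\[
-(n-1)\le\log\bar y_i+\sum_{t<n}D_i(t)\le0,
\qquad\text{and so}\qquad
|\log\bar y_1-\log\bar y_2-\Sigma_n|<n .
\]
This proves the second claim. Under silence $\xi$ is constant, so the same estimate holds, and $\bar y_0=0$ because $y_0(1)$ is a fair sign. This proves the first claim.
\end{proof}

\headings{The oscillation.} Let $n_j/j\le n\le jn_j$. The probability that $\max_{t<n}J(t)\ne j$ is at most
\[
jn_j\sum_{i>j}c2^{-i^2}+\exp\big(-c(n_j/j-1)2^{-j^2}\big),
\]
which tends to $0$ as $j\to\infty$. When the maximum equals $j$, we have $(-1)^j\Sigma_n\ge d_j-nd_{j-1}\ge n$.

For $\delta_j=1-1/n_j$, the total discount weight of the stages in $[n_j/j,\,jn_j]$ tends to $1$. By Lemma \ref{Lrigid}, $v_{\delta_j}(p)\to1$ along even $j$, and $v_{\delta_j}(p)\to0$ along odd $j$. \qed

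\end{document}
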